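\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Siu's theorem over curved quaternionic manifolds]{On integrability of poles and Siu's theorem over curved quaternionic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a curved quaternionic manifold, a quaternionic subspace of a tangent space is in general not tangent to any quaternionic submanifold. We prove that the poles of plurisubharmonic functions force such submanifolds to exist: every polar subspace of a tangent cone is integrable. This gives a version of Siu's theorem over an arbitrary quaternionic manifold of dimension at least $8$. Each upper level set of the Lelong number lies locally in finitely many quaternionic submanifolds, along which the Lelong number is positive. Over quaternionic K\"ahler and hyperK\"ahler manifolds the level sets are exactly locally finite unions of totally geodesic quaternionic submanifolds, both for plurisubharmonic functions and for closed positive currents of any dimension.
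\end{abstract}

\maketitle

\section{Introduction}

Plurisubharmonic functions of quaternionic variables \cite{A03} are the potentials of HKT metrics \cite{AV06} and the unknowns of the quaternionic Calabi problem \cite{AV10}. Alesker \cite{A12} defined them over an arbitrary quaternionic manifold by means of the Baston operator \cite{Ba}. Wang \cite{W} expressed this operator and its complex in terms of a unimodular connection, one of his aims being a pluripotential theory over curved manifolds. In the complex theory, the basic link between singularities and geometry is the theorem of Siu \cite{Siu}, which builds on work of H\"ormander, Bombieri \cite{Bo} and Skoda \cite{Sk}: the upper level sets of Lelong numbers are analytic varieties. In this paper we prove its counterpart over curved quaternionic manifolds.

Recall that a {\it quaternionic manifold} $M$ of dimension $4n$, $n\geq2$, carries a bundle $Q\subset{\rm End}\,TM$, locally spanned by $J_1,J_2,J_3$ obeying the quaternion relations, and a torsion-free connection $\nabla$ preserving $Q$ \cite{Sa}. It is {\it quaternionic K\"ahler} if $\nabla$ is the Levi-Civita connection of a $Q$-Hermitian metric $g$. We include hyperK\"ahler manifolds in this class. A {\it quaternionic submanifold} is a submanifold with $Q$-invariant tangent spaces, and points count as such. With $\mathbb CTM\cong E\otimes H$, the Baston operator of a unimodular structure is
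\begin{equation}\label{eq:Baston}
(\triangle u)_{AB}=\nabla_{A'[A}\nabla^{A'}_{B]}u+2\Lambda_{AB}u ,
\end{equation}
and $u$ is plurisubharmonic if $\triangle u\geq 0$. The model singularity on $\HH^n$ is $-|q|^{-2}$. Accordingly, for a $Q$-Hermitian metric $g$, the {\it Lelong number} and its upper level sets are
\begin{equation}\label{eq:Lelong}
\Theta(u,z):=\frac{4n-2}{4n}\lim_{r\to0}\frac{-r^2}{{\rm vol}\,B(z,r)}\int_{B(z,r)}u ,\qquad E_c(u):=\{\Theta(u,\cdot)\geq c\}.
\end{equation}

The earlier work on these numbers concerns the flat space. Wan and Wang \cite{WW} introduced Lelong numbers of closed positive currents on $\HH^n$. Harvey and Lawson \cite{HL1} \cite{HL2} studied tangents and densities for a large class of constant coefficient equations. They proved that $E_c$ is discrete whenever all tangents are Riesz kernels. The quaternionic Monge--Amp\`ere equation is one of the exceptions to that hypothesis, and they classified its tangents. Chu \cite{Chu} obtained dimension and Minkowski estimates for the singular strata. In related settings, Chu and McCleerey \cite{CM} studied Lelong numbers of $m$-subharmonic functions along a given complex submanifold, and Verbitsky \cite{V10} proved a Skoda--El Mir theorem over hyperK\"ahler manifolds.

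Curvature creates a difficulty that is absent on $\HH^n$ and on complex manifolds. Quaternionic submanifolds are totally geodesic (cf. \cite{Gr} and Lemma \ref{lem:adapted}). So a subspace $P\subset T_pM$ can be tangent to one only if $R(P,P)P\subset P$, and likewise for all covariant derivatives of $R$. By the curvature decomposition in section 2.3 of \cite{W}, the first of these conditions is a condition on the Weyl part $\Psi_{ABC}{}^D$. Thus there are in general no quaternionic curves to which $u$ could be restricted, and no holomorphic functions to cut out $E_c(u)$. On the other hand, the tangent cone of $u$ at $p$ is a function on the flat space $T_pM$, and it has no evident reason to respect the curvature.

We show that it does. If the tangent cone has a pole along a subspace $P$, maximal in a sense explained in Section 2, then $P$ is tangent to a quaternionic submanifold (Theorem \ref{thm:integrable}). From this we obtain Siu's theorem (Theorem \ref{thm:Siu}). Over any quaternionic manifold, for $0<c'<c$ and near any point,
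\begin{equation*}
E_c(u)\subset N_1\cup\cdots\cup N_l\subset E_{c'}(u)
\end{equation*}
with finitely many quaternionic submanifolds $N_i$. Over a quaternionic K\"ahler manifold,
\begin{equation*}
E_c(u)=N_1\cup\cdots\cup N_l .
\end{equation*}
The two levels in the first statement cannot be avoided, because $\Theta$ depends on $g$ (Remark \ref{rem:metric}). The second statement also holds for closed positive currents of any dimension (Theorem \ref{thm:currents}). In particular, on a compact quaternionic K\"ahler manifold without immersed compact quaternionic submanifolds of intermediate dimension, all these level sets are finite.

To integrate $P$, suppose that a submanifold tangent to $P$ is quaternionic up to order $k$. We blow up by the factor $r$ along $P$ and $r^{k+1}$ across $P$, so that the obstruction of order $k$ survives in the limit. A backward heat inequality shows that the limit differs from a cone, to first order, by a dipole term. Positivity then forces the dipole moment to be a primitive of the obstruction. The idea of linearizing at a cylindrical cone comes from the theory of minimal submanifolds (cf. \cite{Si}), as does the use of iterated tangent cones. Slicing by quaternionic lines in the flat space is taken from \cite{HL2}, and the passage from currents to functions is Skoda's \cite{Sk}.

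In Section 2 we construct tangent cones. In Section 3 we rescale along a submanifold and show that the normal cone along a quaternionic submanifold is parallel. Section 4 contains the integrability theorem. Siu's theorem is proved in Section 5 for functions and in Section 6 for currents.

\section{Quasi-plurisubharmonic functions and their tangent cones}

\subsection{Quasi-plurisubharmonic functions}
Fix $\nabla$ and a $Q$-Hermitian metric $g$. Put $J_0:={\rm Id}$ and
\begin{equation*}
\cH u(\xi):=\sum_{\alpha=0}^3(\nabla du)(J_\alpha\xi,J_\alpha\xi).
\end{equation*}
A function $u\in L^1_{loc}(M)$ is called {\it quasi-plurisubharmonic} if, locally, it is bounded above and there is a constant $C$ such that
$\cH u(\xi)\geq-C(1+|u|)|\xi|^2$
as distributions, for all smooth vector fields $\xi$.

Real elements of $\Lambda^2E^*$ are the same as $Q$-Hermitian symmetric forms on $TM$, and the first term of (\ref{eq:Baston}) is a constant multiple of $\cH u$. So this class contains the plurisubharmonic functions in the sense of (\ref{eq:Baston}). Taking the Obata connection, we see that it also contains the functions with $\Omega+\partial\partial_Ju\geq0$ on an HKT manifold. Our statements are local, and $\Theta$ does not change when a constant is added to $u$. So we always assume
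\begin{equation}\label{eq:qpsh}
u\leq-1,\qquad \cH u(\xi)\geq Cu|\xi|^2 .
\end{equation}

Unless stated otherwise, functions converge in the sense of distributions. We use two standard facts about a distribution $w\geq0$ with $Lw\leq0$, where $L$ is uniformly elliptic with smooth coefficients. First, $w\in L^1_{loc}$. Second, its $L^1$ norm on a ball is controlled by its $L^1$ norm on any smaller concentric ball, with a constant depending only on the radii, the ellipticity and the $C^2$ norms of the coefficients on a larger ball. This {\it weak Harnack inequality} follows by testing against $(R^2-|q-q_0|^2)_+^N$ with $N$ large. Both facts apply to $-u$, by taking the trace of (\ref{eq:qpsh}).

\subsection{Cones in the flat space}
We regard $\HH^n$ as a left module, with $J_\alpha q=e_\alpha q$, where $e_0=1,e_1,e_2,e_3$ is the usual basis of $\HH$. Subspaces and lines are always quaternionic. Let $\cH^0$ be the flat operator $\cH$, and let $\mathcal P$ be the set of $W\in L^1_{loc}(\HH^n)$ with $W\leq0$ and $\cH^0W\geq0$. A {\it cone} is a $V\in\mathcal P$ with $V(\mathbf aq)=|\mathbf a|^{-2}V(q)$ for all $\mathbf a\in\HH\setminus0$. Denote by $\theta(V)$ the mean of $-V$ over the unit sphere. The {\it spine} $S(V):=\{v;\ \partial_vV=0\}$ of a cone is a subspace, and it is proper if $V\neq0$.

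Given a proper subspace $P$, write $q=(x,y)\in P\oplus P^\perp$ and
\begin{equation*}
W_{r,s}(x,y):=s^2W(rx,sy),\qquad W_r:=W_{r,r}.
\end{equation*}
Consider the vector fields $R^x_\alpha:=(e_\alpha x,0)$ and $R^y_\alpha:=(0,e_\alpha y)$. For real constants $\kappa,\lambda$,
\begin{equation}\label{eq:Euler}
\cH^0W\big((\kappa x,\lambda y)\big)=\sum_{\alpha=0}^3(\kappa R^x_\alpha+\lambda R^y_\alpha)^2W+2(\kappa^2R^x_0+\lambda^2R^y_0)W .
\end{equation}
For $\alpha\geq1$ the fields $R^x_\alpha,R^y_\alpha$ are divergence free. So the terms with $\alpha\geq1$ disappear when (\ref{eq:Euler}) is paired with a test function invariant under the corresponding rotations.

Suppose that $W\leq0$ is locally integrable and $\cH^0W((0,y))\geq0$. On each line $\ell\subset P^\perp$ through $0$, this operator is $|y|^2$ times the Laplacian of $\ell\cong\mathbb R^4$. Hence, for almost every $(x,\ell)$, the restriction of $W$ is subharmonic on $\ell\setminus0$, and it extends over $0$. The Riesz representation gives
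\begin{equation}\label{eq:Riesz}
-W(x,y)=c_{x,\ell}+\int_\ell|y-y'|^{-2}d\mu_{x,\ell}(y'),\qquad y\in\ell,
\end{equation}
with $c_{x,\ell}\geq0$ and $\mu_{x,\ell}\geq0$. The mean of $-s^2W$ over the sphere $|y|=s$ in $\ell$ is
\begin{equation}\label{eq:mean}
c_{x,\ell}\,s^2+\int\min\left(1,s^2/|y'|^2\right)d\mu_{x,\ell}(y'),
\end{equation}
which is nondecreasing in $s$. It follows that $W_{1,s}\to-\mu_{x,\ell}(\{0\})|y|^{-2}$ in $L^1_{loc}$ as $s\to0$, and that $W$ is bounded above by this limit.

Taking $P=0$ and moving the origin to $v$, we see that each $W\in\mathcal P$ has a tangent cone $\cT_vW:=\lim_{r\to0}r^2W(v+r\,\cdot)$, and $W(v+\cdot)\leq\cT_vW$. For a cone $U$ and a proper subspace $P$, define the {\it normal cone} $U^P:=\lim_{s\to0}U_{1,s}$. Put $U^{\HH^n}:=0$.

\begin{lem}\label{lem:normal}
$U^P$ is the smallest cone that is invariant under translations by $P$ and is $\geq U$. If $P'=S(U^P)$, then $U^{P'}=U^P$. Moreover, $\cT_v(U^P)=U^{P+\HH v}$.
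\end{lem}
\begin{proof}
Let $V=U^P$. Since $(x,y)\mapsto(x,sy)$ is $\HH$-linear, $V\in\mathcal P$. We have $R^y_0V=-2V$ and $R^y_\alpha V=0$ for $\alpha\geq1$. So for $X\in P$ and $t\in\mathbb R$,
\begin{equation*}
0\leq\cH^0V\big((tX,y)\big)=t^2\,\cH^0V\big((X,0)\big)-4t\,\partial_XV .
\end{equation*}
Thus $\partial_XV=0$, and $V$ is a $P$-invariant cone with $V\geq U$. If $V'\geq U$ is another such cone, then $V'=V'_{1,s}\geq U_{1,s}$, and so $V'\geq V$. The second assertion follows from this minimality.

Blowing up the equations $\partial_{e_\alpha q}V=-2\delta_{\alpha0}V$ at $v$ shows that $\cT_vV$ is invariant under $\HH v$, as well as under $P$. Hence $U\leq V\leq\cT_vV$, and $U^{P+\HH v}\leq\cT_vV$. Conversely, $V\leq U^{P+\HH v}$ by minimality. Blowing up this inequality at $v$ gives $\cT_vV\leq U^{P+\HH v}$.
\end{proof}

We call $P$ a {\it polar subspace} of $U$ if $U^P\neq0$ and $S(U^P)=P$. By the lemma, each subspace $P$ with $U^P\neq0$ lies in a polar subspace with the same normal cone.

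\subsection{Tangent cones on a manifold}
A {\it chart at $p$} will mean a chart $q\in\HH^n$ centred at $p$ in which $J_\alpha(p)=e_\alpha$ and $g(p)$ is standard. For $z$ near $p$ choose real linear maps $A_z$, smooth in $z$ and with $A_p={\rm Id}$, such that $q\mapsto z+A_zq$ gives a chart at $z$. Put $u^z_r(q):=r^2u(z+rA_zq)$.

Fix a smooth function $\eta\geq0$, supported in $(\frac12,2)$ and positive on $[\frac34,\frac32]$. For a smooth function $\chi\geq0$ on $\HH P^{n-1}$ let
\begin{equation*}
m_\chi(W):=-\int W(q)\,\chi([q])\,\eta(|q|)\,dq .
\end{equation*}
Normalize $\eta$ so that $m_1(V)=\theta(V)$ for cones $V$. A cone is determined by the numbers $m_\chi(V)$. By (\ref{eq:mean}), $W\in\mathcal P$ is a cone if $m_1(W_r)$ is independent of $r$.

We will repeatedly use the following consequence of an inequality $m''-2m'\leq F$ on $[\tau,\tau_1]$:
\begin{equation}\label{eq:ODE}
m'(\tau)\geq e^{2(\tau-\tau_1)}m'(\tau_1)-\int_\tau^{\tau_1}e^{2(\tau-t)}F(t)\,dt .
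\end{equation}

\begin{prop}\label{prop:tangent}
The following hold for $z$ near $p$ and small $r$, with constants independent of $z$.

(1) The functions $u^z_r$ are bounded in $L^1_{loc}$.

(2) $m_\chi(u^z_{r'})\leq m_\chi(u^z_r)+C_\chi r$ for $r'\leq r$.

(3) As $r\to0$, $u^z_r$ converges to a cone $\cT_zu$. The limit in (\ref{eq:Lelong}) exists and equals $\theta(\cT_zu)$, and $\Theta(u,\cdot)$ is upper semicontinuous.
\end{prop}
\begin{proof}
After rescaling, the coefficients of $\cH$ differ from those of $\cH^0$ by $O(r)$ in $C^2_{loc}$. Let $m_\chi(\tau):=m_\chi(u^z_{e^\tau})$. The derivative $\partial_\tau$ acts on $u^z_{e^\tau}$ as the Euler field plus $2$. Test (\ref{eq:qpsh}) with $\xi=q$. By (\ref{eq:Euler}) and the weak Harnack inequality,
\begin{equation*}
m_\chi''-2m_\chi'\leq C_\chi e^\tau m_1(\tau),\qquad |m_\chi'|\leq C_\chi m_1 .
\end{equation*}
For $\chi=1$, integration of (\ref{eq:ODE}) gives
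$\sup_{[\tau,\tau_1]}m_1\leq Cm_1(\tau_1)+Ce^{\tau_1}\sup_{[\tau,\tau_1]}m_1$.
If $e^{\tau_1}$ is small, this bounds $m_1$, and (1) follows from the weak Harnack inequality. Now (\ref{eq:ODE}) gives $m_\chi'\geq-C_\chi e^\tau$, which is (2).

In particular $m_\chi(\tau)$ has a limit as $\tau\to-\infty$. Any subsequential limit $W$ of $u^z_r$ belongs to $\mathcal P$, and $m_\chi(W_r)$ equals that limit for all $r$. So $W$ is a cone, and it is unique. The formula for $\Theta$ follows. Finally, $\Theta(u,z)=\inf_r\,(m_1(u^z_r)+Cr)$ is an infimum of continuous functions of $z$.
\end{proof}

\begin{lem}\label{lem:iterate}
Suppose that $p_j\to p$, $d_j\to0$ and $u^{p_j}_{d_j}\to V$. Let $z_j=p_j+d_j(v+o(1))$.

(1) $\limsup\Theta(u,z_j)\leq\theta(\cT_vV)$.

(2) If $\liminf\Theta(u,z_j)\geq\theta(\cT_vV)$ and $0<d_j'=o(d_j)$, then $u^{z_j}_{d_j'}\to\cT_vV$.
\end{lem}
\begin{proof}
For fixed $t>0$ we have $u^{z_j}_{td_j}\to t^2V(v+t\,\cdot)$, and this tends to $\cT_vV$ as $t\to0$. So Proposition \ref{prop:tangent} (2) gives (1). It also shows that any subsequential limit $W$ of $u^{z_j}_{d_j'}$ satisfies $m_\chi(W_r)\leq m_\chi(\cT_vV)$ for all $r$ and $\chi$, and that $m_1(W_r)\geq\liminf\Theta(u,z_j)$. Apply the first inequality to both $\chi$ and $\max\chi-\chi$. Under the hypothesis of (2), equality must hold. Hence $W$ is the cone $\cT_vV$.
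\end{proof}

\section{Rescaling along a submanifold}

In this section and the next, $U:=\cT_pu$ and $P$ is a subspace of $T_pM=\HH^n$ with $0\neq P\neq\HH^n$.

\subsection{Adapted charts}
Let $(x,y)\in P\oplus P^\perp$ be a chart at $p$. We denote the blocks of $J_\alpha$ and of the Christoffel symbols by $J_\alpha^{yx}:P\to P^\perp$, $\Gamma^y_{xx}:P\times P\to P^\perp$, and so on. For $k\geq1$, the chart is called {\it $k$-adapted} if $J^{yx}_\alpha(x,0)=O(|x|^k)$. Every chart at $p$ is $1$-adapted. The submanifold $\{y=0\}$ is quaternionic exactly when $J^{yx}_\alpha(x,0)\equiv0$.

In a $k$-adapted chart let $a_\alpha(x)$ be the Taylor term of degree $k$ of $J^{yx}_\alpha(x,0)$. Note that $a_0=0$. We will use the fact that the map
\begin{equation}\label{eq:inj}
B\longmapsto\big(B(e_\alpha\,\cdot,\cdot)-e_\alpha B\big)_{\alpha=1,2,3}
\end{equation}
is injective on symmetric real bilinear maps $B:P\times P\to P^\perp$. Indeed, an element of its kernel satisfies $e_1e_2B(X,Y)=B(e_1X,e_2Y)=e_2e_1B(X,Y)$.

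\begin{lem}\label{lem:adapted}
(1) In a $k$-adapted chart, $\Gamma^y_{xx}(x,0)=O(|x|^{k-1})$. If $\{y=0\}$ is quaternionic, then $\Gamma^y_{xx}(x,0)\equiv0$.

(2) Suppose that the chart is $k$-adapted and that
\begin{equation}\label{eq:exact}
a_\alpha X=e_\alpha\,\partial_Xh-\partial_{e_\alpha X}h,\qquad X\in P,
\end{equation}
for a homogeneous polynomial $h:P\to P^\perp$ of degree $k+1$. Then $(x,y+h(x))$ is $(k+1)$-adapted.

(3) If $k$-adapted charts exist for all $k$, then $\exp_p(P)$ is a quaternionic submanifold near $p$.
\end{lem}
\begin{proof}
(1) Write $\nabla J_\alpha=\sum_\beta\omega_{\alpha\beta}J_\beta$, $\alpha,\beta\geq1$, and $B:=\Gamma^y_{xx}(x,0)$. For constant $X,Y\in P$, take the $y$-component on $\{y=0\}$ of
$\nabla_Y(J_\alpha X)=J_\alpha\nabla_YX+\sum_\beta\omega_{\alpha\beta}(Y)J_\beta X$.
This gives
\begin{equation*}
B(J^{xx}_\alpha X,Y)-J^{yy}_\alpha B(X,Y)=O(|x|^{k-1}),
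\end{equation*}
with right hand side zero if $\{y=0\}$ is quaternionic. The left hand side is a small perturbation of (\ref{eq:inj}), so (1) follows.

(2) The new $yx$-block is $J^{yx}_\alpha+dh\,J^{xx}_\alpha-J^{yy}_\alpha dh-dh\,J^{xy}_\alpha dh$, evaluated at $(x,-h(x))$. Its term of degree $k$ is $a_\alpha+dh\,e_\alpha-e_\alpha dh=0$.

(3) The manifold $M$ has a real analytic atlas in which $Q$ is analytic, since it is a real slice of the complex manifold of twistor lines (cf. \cite{Sa} and chapter 14 of \cite{Be}). The quaternionic connection preserving a local analytic volume form is analytic. Let $N$ be the image of a neighbourhood of $0\in P$ under its exponential map.

Apply (1) to this connection. In a $k$-adapted chart, its geodesics from $p$ tangent to $P$ satisfy $\ddot y=O(t^{k-1}+|y|+|\dot y|)$, and so $y=O(t^{k+1})$. Thus $N$ is a graph $y=O(|x|^{k+1})$, and the normal component of $J_\alpha TN$ vanishes to order $k$ at $p$. This holds for every $k$, so that component vanishes by analyticity. By (1), $N$ is totally geodesic for $\nabla$ as well.
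\end{proof}

\subsection{The rescaled inequality}
Work in a $k$-adapted chart, and let $b(x)$ be the Taylor term of degree $k-1$ of $\Gamma^y_{xx}(x,0)$. Let
\begin{equation}\label{eq:range}
r^{k+1}\leq s\leq r,\qquad\varepsilon:=r^{k+1}/s .
\end{equation}
If $\{y=0\}$ is quaternionic, we allow all $0<s\leq r$ and put $\varepsilon:=0$.

Pull back by $(x,y)\mapsto(rx,sy)$. The block $J^{yx}_\alpha$ is multiplied by $r/s$, the block $J^{xy}_\alpha$ by $s/r$, and $\Gamma^y_{xx}$ by $r^2/s$. Every other block of $\Gamma$ is multiplied by a factor at most $r$. Therefore the rescaled coefficients are
\begin{equation*}
J_\alpha=e_\alpha+\varepsilon a_\alpha+O(r),\qquad\Gamma=\varepsilon b+O(r)\qquad\text{in }C^2_{loc}.
\end{equation*}
Here $a_\alpha$ and $b$ act on the $P$-components of vectors and take values in $P^\perp$. Define
\begin{equation}\label{eq:model}
\begin{split}
\cH^\varepsilon W(\xi):=&\sum_{\alpha=0}^3\Big[D^2W(e_\alpha\xi+\varepsilon a_\alpha\xi,\,e_\alpha\xi+\varepsilon a_\alpha\xi)-\varepsilon\,dW\big(b(e_\alpha\xi,e_\alpha\xi)\big)\Big]\\
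=:&\ \cH^0W(\xi)+\varepsilon L_1W(\xi)+\varepsilon^2L_2W(\xi).
\end{split}
\end{equation}
The operators $L_1,L_2$ vanish when $\xi$ takes values in $P^\perp$. If $\xi$ is invariant under the reflection $y\mapsto-y$, then $L_1$ reverses parity in $y$, while $\cH^0$ preserves it.

By Proposition \ref{prop:tangent} (1), the integral of $|u|$ over a ball of radius $s$ near $p$ is $O(s^{4n-2})$. Covering by such balls shows that the functions $u_{r,s}$ are bounded in $L^1_{loc}$. So for every vector field $\xi$ and test function $\varphi\geq0$, (\ref{eq:qpsh}) gives
\begin{equation}\label{eq:rescaled}
\langle\cH^\varepsilon u_{r,s}(\xi),\varphi\rangle\geq-Cr,\qquad r\leq r_0,
\end{equation}
where $C$ and $r_0\leq1$ depend on $\xi$ and $\varphi$, but not on $r$ and $s$.

Let $\varphi_0(x,y)$ be a positive multiple of $\eta(|x|)\eta(|y|)$, and put $m(W):=-\int W\varphi_0$. Choose the multiple so that $m(V)=\theta(V)$ for all $P$-invariant cones $V$.

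\begin{lem}\label{lem:radial}
For small $r$ and $s$ in the above range, $m(u_{r,s})\geq\theta(U^P)-C(r+\varepsilon^{1/k})$.
\end{lem}
\begin{proof}
Fix $\kappa=s/r$ and let $m(\tau):=m(u_{e^\tau,\kappa e^\tau})$. Let $\tau_1:=\min(\log r_0,k^{-1}\log\kappa)$, or $\tau_1:=\log r_0$ if $\{y=0\}$ is quaternionic. For $\tau\leq\tau_1$, both $r=e^\tau$ and $\varepsilon$ are at most $e^{\tau-\tau_1}$. So (\ref{eq:rescaled}) with $\xi=(x,y)$, together with (\ref{eq:Euler}), gives $m''-2m'\leq Ce^{\tau-\tau_1}$. Also $|m'|\leq C$. By (\ref{eq:ODE}), $m'\geq-Ce^{\tau-\tau_1}$.

As $\tau\to-\infty$, $m(\tau)$ tends to $m(U_{1,\kappa})$, which is at least $\theta(U^P)$ since $U\leq U^P$. The lemma follows, because $e^{\tau-\tau_1}=\max(r/r_0,\varepsilon^{1/k})$.
\end{proof}

\subsection{The normal cone along a quaternionic submanifold}

\begin{prop}\label{prop:parallel}
Let $N$ be a quaternionic submanifold with $0<\dim N<4n$. There is a locally Lipschitz function $f_N$ on $N$ such that $\Theta(u,\cdot)\geq f_N$ on $N$, with equality almost everywhere, and
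\begin{equation}\label{eq:fN}
f_N(p)\geq\theta\big((\cT_pu)^{T_pN}\big),\qquad p\in N.
\end{equation}
If $\nabla g=0$, then $f_N$ is locally constant.
\end{prop}
\begin{proof}
Take a chart at $p$ with $N=\{y=0\}$, and let $x$ range over a small ball.

{\it Step 1. The limit $W$ of $u_{1,s}$.} For each $x$, the limit $V^x(x',y):=\lim_{s\to0}s^2u(x+sx',sy)$ exists. It is the tangent cone of $u$ at $(x,0)$, written in the linear coordinates given by the chart. Let $\varphi(x,y)$ and $\rho(x')$ be test functions with $\int\rho=1$. By dominated convergence,
\begin{equation*}
\int u_{1,s}\varphi=\iiint s^2u(x+sx',sy)\,\varphi(x+sx',y)\rho(x')\longrightarrow\iiint V^x(x',y)\,\varphi(x,y)\rho(x').
\end{equation*}
The left hand side does not depend on $\rho$. So $u_{1,s}$ converges to a function $W$, and $V^x(x',y)=W(x,y)$ for almost every $x$. Thus $W(x,\cdot)$ is a cone on the normal space $\nu_x=T_{(x,0)}M/T_{(x,0)}N$. With $R_\alpha:=(0,J^{yy}_\alpha(x,0)y)$, this means that
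\begin{equation}\label{eq:W-cone}
R_0W=-2W,\qquad R_\alpha W=0\quad(\alpha\geq1).
\end{equation}

{\it Step 2. $W$ is parallel.} By Lemma \ref{lem:adapted} (1), the pull-backs of $J_\alpha$ and $\nabla$ under $(x,y)\mapsto(x,sy)$ converge smoothly as $s\to0$. The limits $\hat J_\alpha$ and $\hat\nabla$ are invariant under these dilations, and $\hat\nabla$ is torsion-free. We have $\hat\nabla\hat J_\alpha=\sum\hat\omega_{\alpha\beta}\hat J_\beta$, where the forms $\hat\omega_{\alpha\beta}$ vanish on vertical vectors. Also $\hat J_\alpha R_0=R_\alpha$, and the Christoffel symbols $\hat\Gamma^x_{xy},\hat\Gamma^x_{yy},\hat\Gamma^y_{yy}$ vanish. The limit of (\ref{eq:qpsh}) is $\hat\cH W(\xi)\geq CW|X|^2$, where $X$ is the $x$-component of $\xi$.

The endomorphism $\hat\nabla R_0$ is the projection onto the vertical vectors. Its kernel consists of the horizontal vectors $Z=(X,-\Gamma^y_{xy}(x,0)(X,y))$ of the connection induced on $\nu$. Since $\mathcal L_{R_0}\hat J_\alpha=0$ and $\hat\nabla_{R_0}\hat J_\alpha=0$, this projection commutes with $\hat J_\alpha$. So $\hat J_\alpha Z$ is horizontal whenever $Z$ is.

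For horizontal $Y$ we have $\hat\nabla_YR_0=0$ and $\hat\nabla_YR_\alpha=\sum_{\beta\geq1}\hat\omega_{\alpha\beta}(Y)R_\beta$. By (\ref{eq:W-cone}), $\hat\nabla dW(Y,R_\alpha)=-2\delta_{\alpha0}\,YW$, and $\hat\cH W(R_0)=0$. Therefore
\begin{equation*}
\hat\cH W(R_0+tZ)=-4t\,ZW+t^2\,\hat\cH W(Z)\geq Ct^2W|X|^2
\end{equation*}
for all real $t$. This forces $ZW=0$ for every horizontal field $Z$.

{\it Step 3. The function $f_N$.} For almost every $x$, the number $\Theta(u,(x,0))=\theta(V^x)$ is a fixed multiple of
$-\int_{\nu_x}W(x,y)\,\eta(|y|_x)\,d_xy$.
Here the norm and the measure come from the quotient metric on $\nu_x$. Since $ZW=0$, the distributional derivatives of this integral in $x$ are bounded. They vanish if the connection on $\nu$ is metric, which is the case when $\nabla g=0$. Let $f_N$ be the Lipschitz representative. Upper semicontinuity gives $\Theta\geq f_N$ everywhere on $N$.

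Finally, let $s\to0$ in Lemma \ref{lem:radial}. We get $m(W_{r,1})\geq\theta(U^P)-Cr$ for $P=T_pN$. The left hand side is a mean of $f_N(rx)$, up to an error $O(r)$. Letting $r\to0$ gives (\ref{eq:fN}).
\end{proof}

\section{Integrability of polar subspaces}

\begin{thm}\label{thm:integrable}
Let $u$ be quasi-plurisubharmonic on a quaternionic manifold $M$ of dimension $4n\geq8$, and let $P\subset T_pM$ be a polar subspace of $\cT_pu$. Then $\exp_p(P)$ is a quaternionic submanifold near $p$.
\end{thm}

We may assume $P\neq0$. By Lemma \ref{lem:adapted}, it is enough to solve (\ref{eq:exact}) in every $k$-adapted chart. Note that the change of chart in Lemma \ref{lem:adapted} (2) does not alter the tangent cone. Fix such a chart and put
\begin{equation*}
\lambda:=k+1,\qquad V:=U^P=-\gamma(\ell)\,|y|^{-2}\quad(y\in\ell),\qquad\theta:=\theta(V).
\end{equation*}

\subsection{The weighted blow-up}
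Let $\cW$ be the set of limits of $u_{r,r^\lambda}$ along sequences $r\to0$. It is nonempty, and it is invariant under $W\mapsto W_{t,t^\lambda}$ for $t>0$. For $W\in\cW$ and $K\geq1$, the function $W_{1,K}$ is a limit of $u_{r,Kr^\lambda}$. So these functions are bounded in $L^1_{loc}$, uniformly in $W$ and $K$. By (\ref{eq:rescaled}) and Lemma \ref{lem:radial},
\begin{equation}\label{eq:limit}
\cH^{1/K}W_{1,K}\geq0,\qquad m(W_{1,K})\geq\theta-CK^{-1/k}.
\end{equation}
In particular $\cH^0W((0,y))\geq0$, and $W$ has the representation (\ref{eq:Riesz}).

\begin{lem}\label{lem:mass}
For $W\in\cW$ and almost every $(x,\ell)$, we have $c_{x,\ell}=0$ and $\mu_{x,\ell}(\ell)=\gamma(\ell)$.
\end{lem}
\begin{proof}
Let $\varphi=\psi(x)\chi([y])\eta(|y|)$ with arbitrary nonnegative test functions $\psi$ and $\chi$. Put $\tilde m(\sigma):=-\int u_{r,e^\sigma}\varphi$. Apply (\ref{eq:rescaled}) with $\xi=(0,y)$, for which $L_1=L_2=0$. We get $\tilde m''-2\tilde m'\leq Cr$ for $r^\lambda\leq e^\sigma\leq r$, and $|\tilde m'|\leq C$ there. By (\ref{eq:ODE}), $\tilde m'(\sigma)\geq-Ce^{2\sigma}/r^2-Cr$. So for fixed $K\geq1$ and $\kappa\leq1$, and for small $r$,
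\begin{equation*}
-\int u_{r,Kr^\lambda}\,\varphi\leq-\int u_{r,\kappa r}\,\varphi+C\kappa^2+Cr|\log r| .
\end{equation*}
Let $r\to0$ and then $\kappa\to0$. This gives $-\int W_{1,K}\varphi\leq-\int V\varphi$.

Now let $K\to\infty$ and use (\ref{eq:mean}). We find $c_{x,\ell}=0$ and $\mu_{x,\ell}(\ell)\leq\gamma(\ell)$ almost everywhere. The second inequality in (\ref{eq:limit}) forces equality for almost every $(x,\ell)$ with $\eta(|x|)>0$. Applying this to all $W_{t,t^\lambda}$ finishes the proof.
\end{proof}

\subsection{Decay of the mass deficit}
Let $\cA:=\{\frac12\leq|x|\leq2,\ \frac12\leq|y|\leq2\}$. Taking suprema over $W\in\cW$, define
\begin{equation*}
\begin{split}
D(K)&:=\sup\,\big(\theta-m(W_{1,K})\big),\qquad\qquad G(K):=\sup\|W_{1,K}-V\|_{L^1(\cA)},\\
T(K)&:=\sup\int_{\frac12\leq|x|\leq2}\int\mu_{x,\ell}\big(\{|y'|>K\}\big)\,d\ell\,dx .
\end{split}
\end{equation*}
These functions are nonnegative and bounded, and $D(K)\to0$ as $K\to\infty$ by (\ref{eq:limit}).

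\begin{prop}\label{prop:decay}
$T(K)\leq CK^{-3/2}$ for $K\geq1$.
\end{prop}
\begin{proof}
{\it Step 1. Two estimates from the Riesz representation.} By Lemma \ref{lem:mass} and (\ref{eq:mean}), $\theta-m(W_{1,K})$ is an average of
$\int\big(1-\min(1,K^2s^2/|y'|^2)\big)d\mu_{x,\ell}$
over $x$, $\ell$ and $s\leq2$. The integrand is at least $\frac34$ when $|y'|>4K$. The annulus $\frac12\leq|x|\leq2$ is covered by two dilates of $\frac34\leq|x|\leq\frac32$, and $\cW$ is invariant under weighted dilations. Hence, for some constant $C_0$,
\begin{equation}\label{eq:TD}
T(C_0K)\leq CD(K),\qquad K\geq1 .
\end{equation}
Next, on each line $\ell$,
\begin{equation}\label{eq:difference}
(W_{1,K}-V)(x,y)=-\int\left(|y-y'/K|^{-2}-|y|^{-2}\right)d\mu_{x,\ell}(y').
\end{equation}
The $L^1$ norm of the integrand over $\{\frac12\leq|y|\leq2\}\cap\ell$ is at most $C\min(1,|y'|/K)$. Therefore
\begin{equation}\label{eq:GT}
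G(K)\leq\frac CK\int_0^KT(K')\,dK' .
\end{equation}

{\it Step 2. A backward heat inequality.} For $W\in\cW$, $\tau\in\mathbb R$ and $\zeta\geq0$, put $\sigma:=\lambda\tau+\zeta$ and
\begin{equation*}
\tilde W:=W_{e^\tau,e^\sigma},\qquad\delta(\tau,\zeta):=\theta-m(\tilde W).
\end{equation*}
Then $\tilde W=W'_{1,K}$ with $W'\in\cW$ and $K=e^\zeta$. So $\delta$ is smooth and $0\leq\delta\leq D(e^\zeta)$.

We test with the weighted Euler field $\xi=(x,\lambda y)$. As a function of $(\tau,\sigma)$, $\tilde W$ satisfies $R^x_0\tilde W=\partial_\tau\tilde W$ and $R^y_0\tilde W=(\partial_\sigma-2)\tilde W$. By (\ref{eq:Euler}), $\langle\cH^0\tilde W(\xi),\varphi_0\rangle$ is obtained by applying
\begin{equation*}
(\partial_\tau+\lambda\partial_\sigma-2\lambda)^2+2\partial_\tau+2\lambda^2(\partial_\sigma-2)
\end{equation*}
to $\langle\tilde W,\varphi_0\rangle=\delta-\theta$. This operator annihilates constants. In the variables $(\tau,\zeta)$ it equals $\partial_\tau^2-(4\lambda-2)\partial_\tau+2\lambda(\lambda-1)\partial_\zeta$.

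Since $V$ and $\varphi_0$ are even in $y$, we have $\langle L_1V(\xi),\varphi_0\rangle=0$. Thus $|\langle L_1\tilde W(\xi),\varphi_0\rangle|\leq CG(e^\zeta)$. The first inequality in (\ref{eq:limit}) now gives
\begin{equation*}
\partial_\tau^2\delta-(4\lambda-2)\partial_\tau\delta+2\lambda(\lambda-1)\partial_\zeta\delta\geq-Ce^{-\zeta}G(e^\zeta)-Ce^{-2\zeta}.
\end{equation*}
Here $\lambda(\lambda-1)>0$, so this is a parabolic inequality with time variable $-\zeta$. Apply the maximum principle for bounded subsolutions on $\mathbb R\times[\zeta,\zeta']$, and let $\zeta'\to\infty$. As $D(e^{\zeta'})\to0$, we obtain
\begin{equation}\label{eq:DG}
D(K)\leq C\int_K^\infty\left(\frac{G(K')}{K'}+\frac1{K'^2}\right)\frac{dK'}{K'} .
\end{equation}

{\it Step 3. Iteration.} Since $G$ is bounded, (\ref{eq:DG}) and (\ref{eq:TD}) give $T(K)\leq C/K$. Then (\ref{eq:GT}) gives $G(K)\leq CK^{-1/2}$. Using (\ref{eq:DG}) and (\ref{eq:TD}) once more, we get $T(K)\leq CK^{-3/2}$.
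\end{proof}

\subsection{Proof of Theorem \ref{thm:integrable}}
Fix $W\in\cW$. We work on the connected annulus $\frac12<|x|<2$, with $y\neq0$.

{\it Step 1. The dipole term.} By Proposition \ref{prop:decay}, $\int|y'|\,d\mu_{x,\ell}$ is integrable in $(x,\ell)$. So dominated convergence in (\ref{eq:difference}) gives, in $L^1_{loc}$ as $K\to\infty$,
\begin{equation*}
K(W_{1,K}-V)\longrightarrow w(x,y):=-\frac2{|y|^4}\int\langle y,y'\rangle\,d\mu_{x,\ell}(y'),\qquad y\in\ell .
\end{equation*}
The function $w$ is odd and homogeneous of degree $-3$ in $y$.

Take $\xi=(X,ty)$ with constant $X\in P$ and $t\in\mathbb R$. Then $\cH^0V(\xi)=0$. Multiply the first inequality in (\ref{eq:limit}) by $K$, and let $K\to\infty$. We get
\begin{equation*}
\cH^0w(\xi)+L_1V(\xi)\geq0 .
\end{equation*}
The left hand side is odd in $y$, and a nonnegative odd distribution is zero. So it vanishes for all $t$. By (\ref{eq:model}), the coefficient of $t$ yields
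\begin{equation}\label{eq:mixed}
\sum_{\alpha=0}^3R^y_\alpha\big(\partial_{e_\alpha X}w+\partial_{a_\alpha X}V\big)=0 .
\end{equation}

{\it Step 2. Projection to $P^\perp$.} Since $S(V)=P$, the map $v\mapsto\partial_vV$ from $P^\perp$ to distributions on $P^\perp\setminus0$ is injective. So there is a $P^\perp$-valued test function $\Phi$ on $P^\perp\setminus0$ such that $\Pi(F):=\int F\Phi$ satisfies
\begin{equation*}
\Pi(\partial_vV)=v,\qquad v\in P^\perp .
\end{equation*}
The function $V$ is invariant under unit quaternions $\mathbf a$. Hence we may replace $\Phi$ by the mean of $\mathbf a^{-1}\Phi(\mathbf ay)$ over $\mathbf a$. Then $\Pi(R^y_\alpha F)=-e_\alpha\Pi(F)$ for $\alpha\geq1$ and every distribution $F$. The field $R^y_0$ acts on $w$ and on $\partial_vV$ as multiplication by $-3$.

Put $h(x):=\Pi(w(x,\cdot))$. Applying $\Pi$ to (\ref{eq:mixed}) gives
\begin{equation}\label{eq:h}
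3\,dh+\sum_{\alpha=1}^3e_\alpha\,dh\,e_\alpha+\sum_{\alpha=1}^3e_\alpha a_\alpha=0
\end{equation}
in the sense of distributions.

{\it Step 3. The obstruction is exact.} Take the terms of degree $k$ in the $yx$-blocks of the quaternion relations for the $J_\alpha$. They say that, for each $x$, the linear map $e_\alpha\mapsto a_\alpha(x)$ is a derivation of $\HH$ into the bimodule ${\rm Hom}_{\mathbb R}(P,P^\perp)$. Averaging over the finite group $\{\pm e_\alpha\}$ shows that it is inner: $a_\alpha=e_\alpha S-Se_\alpha$ for some $S(x)$, which can be taken polynomial in $x$. Equation (\ref{eq:h}) becomes
\begin{equation*}
3(dh-S)+\sum_{\alpha=1}^3e_\alpha(dh-S)e_\alpha=0 .
\end{equation*}
For a real linear map $A$, the map $\frac14(A-\sum_{\alpha\geq1}e_\alpha Ae_\alpha)$ is $\HH$-linear. For $A=dh-S$, the last equation says that this map is $A$ itself. So $dh-S$ is $\HH$-linear, and $h$ satisfies (\ref{eq:exact}) in the sense of distributions.

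Differentiate (\ref{eq:exact}) once more. By the injectivity of (\ref{eq:inj}), $D^2h$ is a fixed linear function of the derivatives of the $a_\alpha$. So it is a homogeneous polynomial of degree $k-1$. Hence $h$ is a polynomial on the annulus, and its part of degree $k+1$ solves (\ref{eq:exact}). The theorem follows from Lemma \ref{lem:adapted} (2) and (3). \hfill$\Box$

\section{Siu's theorem over quaternionic manifolds}

\begin{thm}\label{thm:Siu}
Let $u$ be quasi-plurisubharmonic on a quaternionic manifold $M$ of dimension $4n\geq8$, and let $c>0$. For each $p\in E_c(u)$ there are finitely many quaternionic submanifolds $N_1,\ldots,N_l$ through $p$, of dimension less than $4n$, with the following properties.

(1) For every $c'<c$, in some neighbourhood of $p$,
\begin{equation*}
E_c(u)\subset N_1\cup\cdots\cup N_l\subset E_{c'}(u).
\end{equation*}
In particular, $\{\Theta(u,\cdot)>0\}$ is a countable union of quaternionic submanifolds.

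(2) If $(M,g)$ is quaternionic K\"ahler and $\nabla$ is its Levi-Civita connection, then $E_c(u)=N_1\cup\cdots\cup N_l$ near $p$.
\end{thm}

\begin{proof}
Use normal coordinates of $\nabla$ at $p$, and let $U=\cT_pu$. Let $\mathcal S$ be the set of polar subspaces $P$ of $U$ with $\theta(U^P)\geq c$. It contains $S(U)$. By Theorem \ref{thm:integrable}, each $P\in\mathcal S$ is a quaternionic submanifold near $p$. If $P\neq0$, Proposition \ref{prop:parallel} gives a continuous function $f_P$ on $P$ near $p$ with
\begin{equation}\label{eq:fP}
\Theta(u,\cdot)\geq f_P,\qquad f_P(p)\geq\theta(U^P)\geq c .
\end{equation}
In case (2), $f_P$ is constant. So it only remains to show that finitely many members of $\mathcal S$ cover $E_c(u)$ near $p$.

{\it Step 1. If $z_j\in E_c(u)\setminus\{p\}$ and $z_j\to p$, then some member of $\mathcal S$ contains infinitely many $z_j$.} Suppose not. For a subspace $P$, let $p_j$ be the orthogonal projection of $z_j$ to $P$, and let $d_j:=|z_j-p_j|$. Consider the proper subspaces $P$ such that, along a subsequence,
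\begin{equation}\label{eq:induction}
d_j>0\qquad\text{and}\qquad u^{p_j}_{d_j}\longrightarrow U^P .
\end{equation}
The subspace $P=0$ is one of them, by Proposition \ref{prop:tangent}. Choose one of maximal dimension. Passing to a further subsequence, we have $(z_j-p_j)/d_j\to v$ for a unit vector $v\perp P$.

By Lemma \ref{lem:iterate} (1) and Lemma \ref{lem:normal}, the cone $\cT_v(U^P)=U^{P+\HH v}$ satisfies $\theta\geq c$. Let $P'$ be its spine. Then $P'\in\mathcal S$, $P'\supset P+\HH v$ and $U^{P'}=\cT_v(U^P)$.

Let $p_j'$ and $d_j'$ be the projections and distances with respect to $P'$. By our supposition, $d_j'>0$ for large $j$. Since $P'$ contains $P$ and $v$, we have $d_j'=o(d_j)$ and $p_j'=p_j+d_j(v+o(1))$. By (\ref{eq:fP}), $\liminf\Theta(u,p_j')\geq\theta(U^{P'})$. So Lemma \ref{lem:iterate} (2) shows that $P'$ also satisfies (\ref{eq:induction}). This contradicts the maximality of $P$.

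{\it Step 2. Finiteness.} Suppose that no finite subfamily of $\mathcal S$ covers $E_c(u)$ near $p$. Choose points $z_j$ inductively as follows. For each subset $I\subset\{1,\ldots,j-1\}$ such that some member of $\mathcal S$ contains $\{z_i\}_{i\in I}$, fix one such member $P_I$, once and for all. Then take $z_j\in E_c(u)$ with $0<|z_j|<1/j$, outside these finitely many $P_I$.

By Step 1, infinitely many $z_j$ lie in one member of $\mathcal S$. Their span is already spanned by finitely many of them, with indices in a set $I$. Then all of them lie in $P_I$. This contradicts the choice of $z_j$ for $j>\max I$.
\end{proof}

\begin{rem}\label{rem:metric}
Statement (1) cannot be improved to (2) for an arbitrary Hermitian metric. Take $u=-|q_1|^{-2}$ on $\HH^n$, and $g=e^{2\phi}|dq|^2$. Along the hyperplane $\{q_1=0\}$, the Lelong number is a constant multiple of the arbitrary function $e^{2\phi}$.
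\end{rem}

\begin{cor}\label{cor:curvature}
Suppose that no subspace $0\neq P\neq T_pM$ satisfies $R(P,P)P\subset P$. Then for every quasi-plurisubharmonic $u$, the cone $\cT_pu$ has Lelong number zero at all points other than the origin. Moreover, $p$ is not an accumulation point of any $E_c(u)$, $c>0$.
\end{cor}
\begin{proof}
If $U=\cT_pu$ has positive Lelong number at $v\neq0$, then $U^{\HH v}\neq0$, and the spine of this cone is a nonzero polar subspace. By Theorem \ref{thm:integrable} it is tangent to a totally geodesic submanifold, so it is invariant under the curvature. This is excluded. For the same reason, all $N_i$ in Theorem \ref{thm:Siu} are points.
\end{proof}

\begin{cor}\label{cor:compact}
If $M$ is a compact quaternionic K\"ahler manifold, then $E_c(u)$ is a finite union of immersed compact totally geodesic quaternionic submanifolds. If $M$ has no such submanifold of dimension strictly between $0$ and $4n$, then $E_c(u)$ is finite.
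\end{cor}
\begin{proof}
The set $E_c(u)$ is closed. In normal coordinates at one of its points it is a finite union of linear subspaces, and we may assume that none of them contains another. So its local branches are uniquely determined, also at all nearby points. They patch together to a manifold that is properly immersed in $M$.
\end{proof}

Compact hyperK\"ahler manifolds without such submanifolds are found in \cite{V98}.

\section{Closed positive currents over quaternionic K\"ahler manifolds}

In this section $M$ is quaternionic K\"ahler and $1\leq l\leq n-1$. We use the notions of \cite{A12} and \cite{WW}. An element of $\Lambda^2E^*$ is {\it positive} if it corresponds to a nonnegative Hermitian form. An element of $\Lambda^{2l}E^*$ is {\it strongly positive} if it is a sum of products of $l$ positive elements. Let $\beta\in\Lambda^2E^*$ be the parallel positive element corresponding to $g$. For a section $\psi$ of $\Lambda^{2l-1}E^*\otimes H$, put $\mathbf d\psi:=\nabla_{A'[A}\psi^{A'}_{\ldots]}$.

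A {\it closed positive current of dimension $4l$} is a distribution $T$, acting on test sections of $\Lambda^{2l}E^*$, that is nonnegative on strongly positive sections and satisfies $T(\mathbf d\psi)=0$. If $T$ is viewed as a section of $\Lambda^{2n-2l}E^*$, the last condition is the equation $\mathscr D^0_{2n-2l}T=0$ in the complexes of \cite{W}. The form $\beta^l$ is an interior point of the strongly positive cone. So the coefficients of $T$ are measures dominated by the trace measure $\sigma_T(f):=T(f\beta^l)$. The Lelong number of $T$ is
\begin{equation*}
\nu(T,z):=\lim_{r\to0}r^{-4l}\sigma_T(B(z,r)).
\end{equation*}

\begin{thm}\label{thm:currents}
Let $T$ be a closed positive current of dimension $4l$ on a quaternionic K\"ahler manifold. Then $\nu(T,z)$ exists at every point. For each $c>0$, the set $\{\nu(T,\cdot)\geq c\}$ is closed and is locally a finite union of quaternionic submanifolds of dimension at most $4l$. The conclusion of Corollary \ref{cor:compact} also holds for this set.
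\end{thm}

\begin{proof}
{\it Step 1. Two identities in the flat space.} On $\HH^n$ there are anticommuting derivations $d_0,d_1$ of the algebra of $\Lambda^*E^*$-valued functions, with $\triangle=d_0d_1$ \cite{WW}. The forms $\mathbf d\psi$ are the sums $d_0\psi_0+d_1\psi_1$. Normalize $\beta=\triangle|q|^2$, and let $\varrho:=|q|^2+t^2$. The function $-1/\varrho$ is plurisubharmonic. Since $\triangle F(\varrho)=F'\beta+F''d_0\varrho\wedge d_1\varrho$, we find that
\begin{equation}\label{eq:power}
\big(\triangle(-1/\varrho)\big)^j=\varrho^{-2j-1}\big(\varrho\,\beta^j-2j\,d_0\varrho\wedge d_1\varrho\wedge\beta^{j-1}\big),
\end{equation}
and this form is strongly positive. In particular, for $K_t:=-\varrho^{-2l-1}$,
\begin{equation}\label{eq:kernel}
d_0d_1(K_t\beta^l)=(2l+1)\big(\triangle(-1/\varrho)\big)^{l+1}.
\end{equation}

Let $\xi$ be a unit vector, and choose the frame so that $\HH\xi$ is the first coordinate line. Let $\iota_0,\iota_1$ be the contractions with the first two basis vectors of $E$. The anticommutator of $\iota_A$ with $d_0$ or $d_1$ is the constant vector field $\nabla_{A0'}$ or $\nabla_{A1'}$, respectively. Hence, for any form $\Xi$,
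\begin{equation*}
\iota_1\iota_0\,d_0d_1\Xi=(\nabla_{00'}\nabla_{11'}-\nabla_{10'}\nabla_{01'})\Xi+\mathbf d\psi ,
\end{equation*}
where $\psi$ is linear in the first derivatives of $\Xi$. The operator in brackets is a positive multiple of the Laplacian along $\HH\xi$, and $\iota_1\iota_0$ preserves strong positivity. So (\ref{eq:kernel}) gives
\begin{equation}\label{eq:Skoda}
\cH^0K_t(\xi)\,\beta^l=\Sigma_t+\mathbf d\psi_t ,
\end{equation}
with $\Sigma_t$ strongly positive, $|\psi_t|\leq C\varrho^{-2l-3/2}$ and $|D\psi_t|\leq C\varrho^{-2l-2}$.

On $M$ we use normal coordinates $q$ at a point $z$, with radially parallel frames of $E$ and $H$. Then $\beta$ has constant coefficients, and
\begin{equation}\label{eq:d-error}
\mathbf d\psi=\mathbf d^{\rm flat}\psi+O(|q|^2|D\psi|+|q||\psi|).
\end{equation}

{\it Step 2. Existence of $\nu$.} Let $F\geq0$ be a nonincreasing cut-off function, constant near $0$, and put $I(r):=\int F(|q|^2/r^2)\,d\sigma_T$. Apply $T$ to
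$d_0\big(F(|q|^2/r^2)\,d_1|q|^2\wedge\beta^{l-1}\big)$.
Use the positivity of (\ref{eq:power}) for $j=l$ and $t=0$, together with (\ref{eq:d-error}). This gives
\begin{equation*}
4l\,I\leq rI'+Cr^2(I+rI'),
\end{equation*}
with $C$ independent of $F$. Hence $e^{Cr^2}r^{-4l}I(r)$ is nondecreasing for small $r$, after enlarging $C$. Letting $F$ tend to the indicator function of $[0,1)$, we get the same for $e^{Cr^2}r^{-4l}\sigma_T(B(z,r))$. So $\nu(T,z)$ exists.

{\it Step 3. A quasi-plurisubharmonic potential.} Let $\chi\geq0$ be supported in a small convex ball and equal to $1$ near a given point $p$. Put
\begin{equation*}
u_t(z):=-\int\chi(z')\,\big({\rm dist}(z,z')^2+t^2\big)^{-2l-1}d\sigma_T(z').
\end{equation*}
Fix $z$ near $p$, and let $q=\exp_z^{-1}z'$. As a function of $z$, ${\rm dist}(z,z')^2$ has gradient $-2q$ and Hessian $2g+O(|q|^2)$. So $\cH(\cdot)(\xi)$, applied to the kernel in the variable $z$, equals $\cH^0K_t(\xi)+O(\varrho^{-2l-1})$ for a unit vector $\xi$.

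Multiply (\ref{eq:Skoda}) by $\chi$ and apply $T$. The term $\chi\Sigma_t$ contributes a nonnegative amount, and $T(\mathbf d(\chi\psi_t))=0$. By (\ref{eq:d-error}), the remaining terms are $O(\chi\varrho^{-2l-1})$, except for bounded terms on the support of $d\chi$. Thus $\cH u_t(\xi)\geq Cu_t-C$ near $p$, uniformly in $t$. As $t\downarrow0$, $u_t$ decreases to a function $u$, which is locally integrable because $4l+2<4n$. Hence $u$ is quasi-plurisubharmonic near $p$.

{\it Step 4. Comparison of Lelong numbers.} Let $\kappa(|q|)$ be the mean of $|q-q'|^{-4l-2}$ over $|q'|\leq1$. The function $\kappa$ is bounded and decreasing, and $\kappa(s)=O(s^{-4l-2})$ at infinity. For small $r_1$, the limit in (\ref{eq:Lelong}) is, up to a factor $1+O(r_1^2)$, a fixed multiple of
\begin{equation*}
\lim_{r\to0}r^{-4l}\int_{B(z,r_1)}\kappa(|q|/r)\,d\sigma_T=\nu(T,z)\int_0^\infty\kappa(s)\,d(s^{4l}).
\end{equation*}
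The equality follows from Step 2 by integration by parts and dominated convergence. Letting $r_1\to0$, we get $\Theta(u,z)=c_{n,l}\,\nu(T,z)$ near $p$, with a constant $c_{n,l}>0$.

Now apply Theorem \ref{thm:Siu} (2). The bound on the dimension holds because a set on which the $4l$-dimensional density of $\sigma_T$ is at least $c$ has locally finite $4l$-dimensional Hausdorff measure. The proof of Corollary \ref{cor:compact} applies without change.
\end{proof}

\begin{rem}
The description is exact. Integration over a quaternionic submanifold $N$ of dimension $4l$ defines a positive current, which is closed by the divergence theorem on the totally geodesic submanifold $N$. Its potential in Step 3 has tangent cone $-{\rm const}\cdot|y|^{-2}$ at points of $N$. Together with Theorem \ref{thm:integrable}, this shows that on a quaternionic K\"ahler manifold a subspace $0\neq P\neq T_pM$ is tangent to a quaternionic submanifold if and only if it is polar for the tangent cone of some quasi-plurisubharmonic function defined near $p$.
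\end{rem}

\begin{thebibliography}{99}

\bibitem{A03} {\sc Alesker, S.}, Non-commutative linear algebra and plurisubharmonic functions of quaternionic variables, {\it Bull. Sci. Math.} {\bf 127} (2003), 1--35.

\bibitem{A12} {\sc Alesker, S.}, Pluripotential theory on quaternionic manifolds, {\it J. Geom. Phys.} {\bf 62} (2012), 1189--1206.

\bibitem{AV06} {\sc Alesker, S. and Verbitsky, M.}, Plurisubharmonic functions on hypercomplex manifolds and HKT-geometry, {\it J. Geom. Anal.} {\bf 16} (2006), 375--399.

\bibitem{AV10} {\sc Alesker, S. and Verbitsky, M.}, Quaternionic Monge--Amp\`ere equation and Calabi problem for HKT-manifolds, {\it Israel J. Math.} {\bf 176} (2010), 109--138.

\bibitem{Ba} {\sc Baston, R.}, Quaternionic complexes, {\it J. Geom. Phys.} {\bf 8} (1992), 29--52.

\bibitem{Be} {\sc Besse, A.}, {\it Einstein manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem{Bo} {\sc Bombieri, E.}, Algebraic values of meromorphic maps, {\it Invent. Math.} {\bf 10} (1970), 267--287.

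\bibitem{Chu} {\sc Chu, J.}, Quantitative stratification of $F$-subharmonic functions, arXiv:1610.09946.

\bibitem{CM} {\sc Chu, J. and McCleerey, N.}, Lelong numbers of $m$-subharmonic functions along submanifolds, arXiv:2204.01963.

\bibitem{Gr} {\sc Gray, A.}, A note on manifolds whose holonomy group is a subgroup of ${\rm Sp}(n)\cdot{\rm Sp}(1)$, {\it Michigan Math. J.} {\bf 16} (1969), 125--128.

\bibitem{HL1} {\sc Harvey, F. R. and Lawson, H. B.}, Tangents to subsolutions: existence and uniqueness, Part I, arXiv:1408.5797.

\bibitem{HL2} {\sc Harvey, F. R. and Lawson, H. B.}, Tangents to subsolutions: existence and uniqueness, Part II, arXiv:1408.5851.

\bibitem{Sa} {\sc Salamon, S.}, Differential geometry of quaternionic manifolds, {\it Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 19} (1986), 31--55.

\bibitem{Si} {\sc Simon, L.}, Cylindrical tangent cones and the singular set of minimal submanifolds, {\it J. Differential Geom.} {\bf 38} (1993), 585--652.

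\bibitem{Siu} {\sc Siu, Y.-T.}, Analyticity of sets associated to Lelong numbers and the extension of closed positive currents, {\it Invent. Math.} {\bf 27} (1974), 53--156.

\bibitem{Sk} {\sc Skoda, H.}, Sous-ensembles analytiques d'ordre fini ou infini dans $\mathbb C^n$, {\it Bull. Soc. Math. France} {\bf 100} (1972), 353--408.

\bibitem{V98} {\sc Verbitsky, M.}, Trianalytic subvarieties of the Hilbert scheme of points on a K3 surface, {\it Geom. Funct. Anal.} {\bf 8} (1998), 732--782.

\bibitem{V10} {\sc Verbitsky, M.}, Positive forms on hyperk\"ahler manifolds, {\it Osaka J. Math.} {\bf 47} (2010), 353--384.

\bibitem{WW} {\sc Wan, D. and Wang, W.}, On the quaternionic Monge--Amp\`ere operator, closed positive currents and Lelong--Jensen type formula on quaternionic space, {\it Bull. Sci. Math.} {\bf 141} (2017), 267--311.

\bibitem{W} {\sc Wang, W.}, On quaternionic complexes over unimodular quaternionic manifolds, arXiv:1610.06445.

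\end{thebibliography}
\end{document}
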